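# Optimal strong convergence rates for stochastic nerve axon equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finite differences converge to the stochastic Hodgkin–Huxley cable equation with strong order 1 in every $L^p(\Omega)$. No method using the same information about the noise has a higher order. An explicit full discretization has strong error $O(n^{-1}+\tau^{1/2})$, with no restriction on the step sizes. For general nerve axon equations we introduce a gain $\Gamma(R)$ of the voltage–gate feedback loop at voltage level $R$. Order 1 holds if $\Gamma(R)=o(R^2)$ and can fail if $\Gamma(R)=O(R^2)$. Beyond this threshold we determine the worst-case strong error up to the constant in the exponent. In the full class of Sauer and Stannat it is $\exp(-c(\log\log n)^2)$.

## 1. Previous results

Sauer and Stannat [1] study the system

$$
dU=(AU+f(U,X))\,dt+B\,dW,\qquad dX_i=f_i(U,X_i)\,dt+B_i(U,X)\,dW_i,\quad 1\le i\le d. \tag{1}
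$$

Here $A$ is the Neumann Laplacian on $(0,1)$, $U$ is the voltage, and the gates $X_i$ take values in $[0,1]$. For the error $E^n$ of finite differences with mesh $1/n$, they prove

$$
\mathbb E\sup_{t\le T}\mathrm e^{-G_t}\|E^n(t)\|^2\le 2\,\mathbb E\|E^n(0)\|^2+Cn^{-2},
$$

where $G$ is an increasing process built from local Lipschitz constants. They deduce pathwise order $\frac12-\varepsilon$, and remark that higher moment versions of the estimate would give pathwise order $1-\varepsilon$.

They remove the weight when the whole drift is one-sided Lipschitz, as for FitzHugh–Nagumo; see also [2]. This excludes Hodgkin–Huxley. For that model $\mathrm e^{G_T}$ is doubly exponential in the supremum of a Gaussian process, and [1] obtains no strong rate.

To my knowledge, [1] is still the best result for (1). Strong order $\frac12$ in time is known for finite networks of Hodgkin–Huxley point neurons with bounded voltage [3, Appendix E]. Other error estimates concern the deterministic equation [4] or its approximation by discrete-channel models [5]. The perturbation theory of Hutzenthaler and Jentzen [6] requires exponential integrability of the local monotonicity constant, which here is itself exponential in the voltage.

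Our starting point is that a gate relaxes quickly at exactly those voltages where it is very sensitive to the voltage. To exploit this, we take the supremum over time *before* integrating over space. The maximal inequality for Markov semigroups then controls the voltage in the same norm.

## 2. Setting and results

Let $H=L^2(0,1)$, with norm $\|\cdot\|$. Let $V=H^1(0,1)$ and $\mathcal K=[0,1]^d$, and fix $T>0$. The space variable is $\xi$. The processes $W,W_1,\dots,W_d$ are independent cylindrical Wiener processes on $H$ with respect to a filtration satisfying the usual conditions. Write

$$
[Z]_p=(\mathbb E|Z|^p)^{1/p},\qquad v^*(t,\xi)=\sup_{s\le t}|v(s,\xi)|,\qquad \|v\|_{*,t}=\|v^*(t,\cdot)\|.
$$

Thus $\|v\|_*:=\|v\|_{*,T}$ is the norm of $\mathcal S=L^2(0,1;C[0,T])$. It dominates the norm $\sup_t\|v(t)\|$ used in [1].

### Assumptions

Fix $L\ge1$. The following hold throughout.

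**(A1)** We have $f\in C^1(\mathbb R\times\mathcal K)$ and $f_i\in C^1(\mathbb R\times[0,1])$, with

$$
\partial_uf\le L,\qquad \partial_xf_i\le L,\qquad f_i(u,0)\ge0\ge f_i(u,1),
$$
$$
|f|,\ |\nabla f|,\ |f_i|,\ |\nabla f_i|\le L\mathrm e^{L|u|}.
$$

**(A2)** The operator $B$ has a kernel $b(\xi,y)$ in $H^1((0,1)^2)$. The operator $B_i(u,x)$ has kernel $b_i(u(\xi),x(\xi),\xi,y)$, with $b_i$ measurable. For each $\xi$, the map $(u,x)\mapsto b_i(u,x,\xi,\cdot)\in H$ is $L$-Lipschitz and vanishes when $x_i\in\{0,1\}$. For $u\in V$ and $\mathcal K$-valued $x\in V^d$, the kernel of $B_i(u,x)$ has $H^1((0,1)^2)$-norm at most $L(1+\|u\|_V+\|x\|_V)$.

**(A3)** The initial data $(u_0,x_0)$ are $\mathcal F_0$-measurable, and $x_0$ is $\mathcal K$-valued. The variable $\|u_0\|_V+\|x_0\|_V$ has all moments, and $\mathbb E\exp(\varepsilon\|u_0\|_\infty^2)<\infty$ for some $\varepsilon>0$.

Assumption (A1) is weaker than the drift assumptions of [1]. Assumption (A2) is their noise assumption, with the vanishing at $x_i\in\{0,1\}$ made explicit.

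Put $P_t=\mathrm e^{tA}$ and $Y(t)=\int_0^tP_{t-s}B\,dW$. A *solution* is an adapted mild solution of (1), continuous in $H^{1+d}$, such that $X$ is $\mathcal K$-valued and $U$ is almost surely bounded. The variational solutions of [1] are of this kind.

### The scheme

Let $h=1/n$, and let $I_k=[0,1]\cap[(k-\frac12)h,(k+\frac12)h)$ for $0\le k\le n$. Identify grid vectors with the space $H_n\subset H$ of functions that are constant on each $I_k$. We use three maps:

- $Q:H\to H_n$ is cell averaging, which is the orthogonal projection.
- $J:V\to H_n$ is evaluation at the nodes $kh$.
- $\iota:H_n\to V$ is linear interpolation.

Set $(A_nv)_k=n^2(v_{k+1}-2v_k+v_{k-1})$, with $v_{-1}=v_1$ and $v_{n+1}=v_{n-1}$. The scheme is

$$
\begin{aligned}
dU^n&=(A_nU^n+f(U^n,X^n))\,dt+QBQ\,dW, & U^n(0)&=Qu_0,\\
dX^n_i&=f_i(U^n,X_i^n)\,dt+QB_i(U^n,X^n)Q\,dW_i, & X^n(0)&=Qx_0.
\end{aligned}\tag{2}
$$

This is the scheme of [1] with one correction. There, $B_i$ is evaluated at $(\iota U^n,\iota X^n)$. The resulting coefficient need not vanish when $X^n_{i,k}\in\{0,1\}$, so it need not keep the gates in $[0,1]$. We use the nodal values instead. The two schemes coincide when $B_i=0$.

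Write $P_t^n=\mathrm e^{tA_n}$ and $Y^n(t)=\int_0^tP^n_{t-s}QBQ\,dW$. The error is

$$
\mathcal E_n=\|(U-\iota U^n,\;X-\iota X^n)\|_*.
$$

### Results

With suprema taken over $|u|\le R$, all gate values and all $i$, define

$$
\Lambda(R)=1\vee\sup|\nabla_xf|,\qquad
\kappa(R)=1\vee\sup\frac{|\partial_uf_i|}{1+L-\partial_xf_i},\qquad
\Gamma(R)=\kappa(R)\Lambda(R).
$$

We call $\Gamma$ the *loop gain*. Put $\ell_q(n)=(\log n)^{2/q}$ for $2\le q<\infty$, and $\ell_\infty(n)=(\log\log n)^2$.

**Theorem 1 (upper bounds).** Equations (1) and (2) have unique solutions. Let $1\le p<\infty$ and $n\ge3$.

(a) If $\Gamma(R)=o(R^2)$, then $[\mathcal E_n]_p\le C/n$.

(b) If $\Gamma(R)=O(R^q)$ with $2\le q<\infty$, then $[\mathcal E_n]_p\le C\mathrm e^{-c\ell_q(n)}$.

(c) With no condition on $\Gamma$, we have $[\mathcal E_n]_p\le C\mathrm e^{-c\ell_\infty(n)}$. Moreover, $n^{1-\varepsilon}\mathcal E_n\to0$ almost surely for every $\varepsilon>0$.

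For the time discretization, let $T/\tau\in\mathbb N$ and $t_m=m\tau$. Let $\Pi$ be the projection of $\mathbb R$ onto $[0,1]$. Start from $(Qu_0,Qx_0)$, and for $t\in(t_m,t_{m+1}]$ set

$$
\begin{aligned}
\hat U(t)&=P^n_{t-t_m}\hat U^m+\int_{t_m}^tP^n_{t-s}f(\hat U^m,\hat X^m)\,ds+\int_{t_m}^tP^n_{t-s}QBQ\,dW,\\
\hat X_i(t)&=\Pi\Big(\hat X_i^m+(t-t_m)f_i(\hat U^m,\hat X_i^m)+QB_i(\hat U^m,\hat X^m)Q\,\big(W_i(t)-W_i(t_m)\big)\Big).
\end{aligned}\tag{3}
$$

The superscript $m$ denotes the value at $t_m$. The first line is the exponential Euler method of Jentzen and Kloeden [7]. Each step is explicit and requires only finitely many Gaussian variables.

**Theorem 2 (full discretization).** Suppose $\Gamma(R)=o(R^2)$ and $|f(u,x)|\le L(1+|u|)$. Then for every $p<\infty$ and all $n,\tau$,

$$
\big[\|(U-\iota\hat U,\;X-\iota\hat X)\|_*\big]_p\le C(n^{-1}+\tau^{1/2}).
$$

**Theorem 3 (order 1 is optimal).** Suppose $\partial_yb\not\equiv0$. There is $c>0$ such that, for all large $n$, every $C([0,T];H^{1+d})$-valued measurable function $Z_n$ of $(u_0,x_0,QW,W_1,\dots,W_d)$ satisfies

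$$
\mathbb P\Big(\sup_{t\le T}\|(U,X)(t)-Z_n(t)\|\ge c/n\Big)\ge\tfrac18 .
$$

**Theorem 4 (the gain threshold is sharp).** For each $q\in[2,\infty]$ there is a model satisfying (A1)–(A3) and the assumptions of [1], with $\Gamma(R)=O(R^q)$ if $q<\infty$, such that

$$
\mathbb P\Big(\sup_{t\le T}\|X(t)-\iota X^n(t)\|\ge c\Big)\ge \mathrm e^{-C\ell_q(n)}
$$

for all large $n$ of the form $4^m$.

Thus the strong bounds in Theorem 1(b) and (c) are optimal up to the constant in the exponent. For $q=2$ we get $[\mathcal E_n]_p\ge cn^{-C/p}$ along this sequence, so $o(R^2)$ cannot be replaced by $O(R^2)$ in (a). The case $q=\infty$ shows that no polynomial strong rate holds in the full generality of [1]. The randomness in these examples comes only from a Gaussian initial voltage.

**Corollary 5 (Hodgkin–Huxley).** Let

$$
f=I-\sum_jg_j(x)(u-E_j),\qquad f_i=\alpha_i(u)(1-x_i)-\beta_i(u)x_i,\qquad b_i=x_i(1-x_i)k_i(\xi,y).
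$$

Assume that the sum is finite, that $g_j,\alpha_i,\beta_i$ are nonnegative and $C^1$, that $b,k_i\in H^1((0,1)^2)$, and that

$$
|\alpha_i'|+|\beta_i'|\le C(1+\alpha_i+\beta_i).\tag{4}
$$

Then Theorems 1(a) and 2 apply to all data satisfying (A3). If $\partial_yb\not\equiv0$, then $c/n\le[\mathcal E_n]_p\le C/n$ for large $n$. This covers the stochastic Hodgkin–Huxley system of [1, Section 5.1], after rescaling time to normalize the diffusion constant.

*Proof.* By (4) and Gronwall's lemma, the rates grow at most exponentially, so (A1) holds. Assumption (A2) follows from $\sup_\xi\|k_i(\xi,\cdot)\|\le C\|k_i\|_{H^1}$. Since $\partial_xf_i=-(\alpha_i+\beta_i)$, condition (4) makes $\kappa$ bounded. Also $\Lambda(R)=O(R)$, so $\Gamma(R)=O(R)$.

Up to affine changes of variable and positive factors, the Hodgkin–Huxley rates are

$$
\mathrm e^{-s},\qquad \frac1{1+\mathrm e^{-s}},\qquad \frac{s}{1-\mathrm e^{-s}}=\Big(\int_0^1\mathrm e^{-sr}dr\Big)^{-1}.
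$$

Each has logarithmic derivative bounded in absolute value by 1, so (4) holds. ∎

In the proofs we may assume $p\ge4$. Constants do not depend on $n$, $\tau$ or $R$.

## 3. Stability

### Two maximal inequalities

The semigroups $P_t$ and $P^n_t$ are symmetric and Markov. The Rota–Stein inequality [8] gives

$$
\big\|\sup_{t>0}|P_tv|\big\|\le2\|v\|\quad(v\in H),\qquad
\big\|\sup_{t>0}|P^n_tv|\big\|\le2\|v\|\quad(v\in H_n).\tag{5}
$$

To see that the constant is uniform, let $Z$ be the associated stationary reversible process. Then $P_{2t}v(Z_0)=\mathbb E\big[\mathbb E[v(Z_0)\mid Z_s,\,s\ge t]\mid Z_0\big]$, and Doob's inequality applies to the inner reverse martingale.

Next, let $G$ be a progressive process of Hilbert–Schmidt operators, and let $M=\int_0^\cdot G\,dW_i$. Then

$$
\big[\|M\|_{*,t}\big]_p\le C_p\Big(\int_0^t\big[\|G(s)\|_{HS}\big]_p^2\,ds\Big)^{1/2}.\tag{6}
$$

Indeed, if the right side is finite, then $M(\cdot,\xi)$ is a continuous $L^2$-martingale for almost every $\xi$. Put $a_s=\|M\|_{*,s}^2$. The conditional Doob inequality, integrated over $\xi$, gives

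$$
\mathbb E[a_t-a_\theta\mid\mathcal F_\theta]\le\mathbb E[\,4\|M(t)\|^2\mid\mathcal F_\theta]
$$

for every stopping time $\theta\le t$. By the Garsia–Neveu lemma [9, Chapter VI], this implies $[a_t]_{p/2}\le\frac p2[4\|M(t)\|^2]_{p/2}$. The Burkholder–Davis–Gundy (BDG) inequality now gives (6).

### The main estimate

Call an adapted pair $(U,X)$ with paths in $\mathcal S^{1+d}$ *admissible* if $X$ is $\mathcal K$-valued and $t\mapsto U(t)$ is continuous in $L^\infty$. Its *defects* are

$$
\begin{aligned}
\rho(t)&=U(t)-P_tu_0-\int_0^tP_{t-s}f(U,X)\,ds-Y(t),\\
\zeta_i(t)&=X_i(t)-x_{0,i}-\int_0^tf_i(U,X_i)\,ds-\int_0^tB_i(U,X)\,dW_i .
\end{aligned}
$$

Put $\Delta(U,X)=\|(\rho,\zeta)\|_*$. A solution is admissible, by the mild formula and (6), and has zero defect.

**Proposition 6.** Let $(U,X)$ and $(\bar U,\bar X)$ be admissible. Let $\Omega_R$ be the event that $|U|,|\bar U|\le R$ on $[0,T]\times[0,1]$. Then

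$$
\big[\mathbf 1_{\Omega_R}\|(U-\bar U,X-\bar X)\|_*\big]_p
\le C\mathrm e^{LR+C\Gamma(R)}\big[\Delta(U,X)+\Delta(\bar U,\bar X)\big]_p ,
$$

with $C=C(p,T,L,d)$. The same holds for $H_n$-valued pairs whose defects are taken with respect to (2).

*Proof.* Write $e=U-\bar U$ and $z=X-\bar X$. Let $\rho,\zeta$ now denote the differences of the defects, and let $\delta$ be the last factor in the claimed bound. Set

$$
\theta=T\wedge\inf\{t:\|U(t)\|_\infty\vee\|\bar U(t)\|_\infty>R\},
$$
$$
\Phi(t)=[\|e\|_{*,t\wedge\theta}]_p,\qquad \Psi(t)=[\|z\|_{*,t\wedge\theta}]_p .
$$

We work on $[0,\theta]$ and omit the argument $R$ of $\kappa,\Lambda,\Gamma$.

*The voltage.* Write $f(U,X)-f(\bar U,\bar X)=a_0e+g$. Here $|g|\le\Lambda|z|$ and $-\mu\le a_0\le L$, with $\mu=L\mathrm e^{LR}$. The function $v=e-\rho$ satisfies

$$
v(t)=\int_0^t\mathrm e^{-\mu(t-s)}P_{t-s}\big((a_0+\mu)v+a_0\rho+g\big)\,ds .
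$$

Since $0\le a_0+\mu\le L+\mu$ and $P_t$ preserves positivity, iteration gives

$$
|v(t)|\le\int_0^t\mathrm e^{L(t-s)}P_{t-s}\big(\mu|\rho(s)|+\Lambda|z(s)|\big)\,ds .
$$

Bound the exponential by $\mathrm e^{LT}$ and $P_{t-s}$ by $\sup_rP_r$. The resulting bound is increasing in $t$, so (5) yields

$$
\Phi(t)\le C\mathrm e^{LR}\delta+C\Lambda\int_0^t\Psi(s)\,ds.\tag{7}
$$

*The gates.* Integrate $\nabla f_i$ along the segment joining $(\bar U,\bar X_i)$ to $(U,X_i)$. By the definition of $\kappa$, this gives

$$
f_i(U,X_i)-f_i(\bar U,\bar X_i)=(1+L-a_i)z_i+c_ie,\qquad a_i\ge1,\quad |c_i|\le\kappa a_i .
$$

Set

$$
N_i(t)=\zeta_i(t)+(1+L)\int_0^tz_i\,ds+\int_0^t\big(B_i(U,X)-B_i(\bar U,\bar X)\big)\,dW_i .
$$

For almost every $\xi$, the function $y=z_i-N_i$ is absolutely continuous in time and satisfies

$$
y(0)=0,\qquad y'=-a_iy+(c_ie-a_iN_i).
$$

The forcing term is at most $a_i(\kappa e^*+N_i^*)$ in absolute value. Moreover $\int_0^ta_i(s)\exp(-\int_s^ta_i)\,ds\le1$, however large $a_i$ is. Hence $|y|\le\kappa e^*+N_i^*$, and

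$$
z_i^*\le\kappa e^*+2N_i^* .
$$

By (6) and the Lipschitz property of $B_i$,

$$
\Psi(t)\le C\delta+C\kappa\Phi(t)+C\Big(\int_0^t(\Phi+\Psi)^2\,ds\Big)^{1/2}.\tag{8}
$$

*Conclusion.* Both $\Phi$ and $\Psi$ are nondecreasing, and $\Psi\le\sqrt d$. The last term of (8) is therefore at most $C\Phi(t)+\frac12\Psi(t)+C\int_0^t\Psi$. Inserting (7) gives

$$
\Psi(t)\le C\kappa\,\mathrm e^{LR}\delta+C\Gamma\int_0^t\Psi(s)\,ds .
$$

Gronwall's lemma and (7) prove the claim, because $\kappa,\Lambda\le\Gamma$ and $\theta=T$ on $\Omega_R$. For (2), replace $P_t$ by $P^n_t$ and $B_i$ by $QB_iQ$. ∎

## 4. Linear estimates

For $v\in H_n$ put

$$
|v|_1^2=\|(\iota v)'\|^2=-\langle A_nv,v\rangle=n\sum_{k=1}^n(v_k-v_{k-1})^2 .
$$

The map $\iota$ preserves positivity. For $v\in H_n$ and $w\in V$ we have the elementary bounds

$$
\begin{gathered}
\|\iota v\|\le\|v\|,\qquad \|v-\iota v\|\le h|v|_1,\qquad |v|_1\le2n\|v\|,\qquad |Qw|_1\le C\|w'\|,\\
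\|w-Qw\|+\|w-Jw\|+\|w-\iota Jw\|+\|w-\iota Qw\|\le Ch\|w'\|.
\end{gathered}\tag{9}
$$

If an operator $G$ has a kernel $g\in H^1((0,1)^2)$, applying (9) in each variable gives

$$
\|G(1-Q)\|_{HS}+\|G-\iota QGQ\|_{HS}\le Ch\|g\|_{H^1}.\tag{10}
$$

Let $\varphi_0=1$ and $\varphi_j=\sqrt2\cos(j\pi\xi)$ for $j\ge1$. Then $A\varphi_j=-\lambda_j\varphi_j$ with $\lambda_j=(j\pi)^2$.

**Lemma 7.** Let $D_t=\iota P^n_tQ-P_t$. For $w\in V$,

$$
\big\|\sup_{t>0}|D_tw|\big\|+\sup_{t>0}t\|\partial_tD_tw\|\le Ch\|w'\|.
$$

*Proof.* Let $w_j=\langle w,\varphi_j\rangle$ and $v=\sum_{j<n}w_j\varphi_j$. Then $\|v'\|\le\|w'\|$ and $\|w-v\|+\|Qw-Jv\|\le Ch\|w'\|$. Decompose

$$
D_tw=\iota P^n_t(Qw-Jv)-P_t(w-v)+(\iota J-1)P_tv+\iota(P^n_tJ-JP_t)v .
$$

The first two terms satisfy both bounds, by (5) and because $\|tAP_t\|,\|tA_nP_t^n\|\le1$.

For the third term, even reflection shows that $|(P_tv)'|\le P_t|v'|$. On each interval $[(k-1)h,kh]$ we therefore have

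$$
|(\iota J-1)P_tv|\le\int_{(k-1)h}^{kh}\sup_rP_r|v'|\,d\xi .
$$

Cauchy–Schwarz and (5) give the maximal bound. The derivative bound follows from (9) and $\|(tAP_tv)'\|\le\|v'\|$.

For the fourth term, the vectors $J\varphi_j$ with $0\le j<n$ are orthonormal eigenvectors of $-A_n$. Their eigenvalues are $\mu_j=4n^2\sin^2(j\pi h/2)$, and $0\le\log(\lambda_j/\mu_j)\le Cjh$ for $1\le j<n$. Put $r=\log t$ and $\psi(r)=\exp(-\mathrm e^r)$. Then

$$
(P^n_tJ-JP_t)v=\sum_{1\le j<n}w_jm_j(r)J\varphi_j,\qquad m_j(r)=\psi(r+\log\mu_j)-\psi(r+\log\lambda_j).
$$

Since $\psi'\in H^1(\mathbb R)$ and $\psi''$ is bounded, $\|m_j\|_{H^1(\mathbb R)}+\|m_j'\|_\infty\le Cjh$. As $t\partial_t=\partial_r$, the derivative bound follows from orthonormality.

For the maximal bound, apply $\sup_r|g(r)|^2\le\|g\|^2_{H^1(\mathbb R)}$ at each $\xi$ and integrate over $\xi$. The result is at most $C\sum_jw_j^2(jh)^2\le Ch^2\|w'\|^2$. ∎

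**Lemma 8.** We have

$$
\big[\|\iota Y^n-Y\|_*\big]_p\le Ch,\qquad \big[\sup_t(\|\iota Y^n\|_V+\|Y\|_V)\big]_p\le C .
$$

The variable $S=\sup_n\sup_{t\le T}\|Y^n(t)\|_\infty$ satisfies $\mathbb E\,\mathrm e^{cS^2}<\infty$ for some $c>0$.

*Proof.* The operator $A$ is dissipative in $V$, and $A_n$ is dissipative for the norm $(\|\cdot\|^2+|\cdot|_1^2)^{1/2}$. By (9), the noise operators have uniformly bounded Hilbert–Schmidt norms into these spaces. Itô's formula and BDG give the second estimate and continuity of the paths in $V$. For $Y$, apply them to its spectral truncations.

Now write $Z(t)=\iota Y^n(t)-Y(t)=\int_0^tK_{t-s}\,dW$, where

$$
K_t=D_tB-\iota P^n_tQB(1-Q).
$$

Lemma 7 and (10) give $\|K_t\|_{HS}+t\|\partial_tK_t\|_{HS}\le Ch$. Set $K_t=0$ for $t<0$, and let $K_t(\xi)\in H$ be the row of the kernel at $\xi$. For $0\le t\le t+\delta\le T$, the centred Gaussian variable $Z(t+\delta,\xi)-Z(t,\xi)$ has variance at most

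$$
\omega_\delta(\xi)^2:=\int_0^T\|K_r(\xi)-K_{r-\delta}(\xi)\|^2\,dr .
$$

Integrating over $\xi$,

$$
\|\omega_\delta\|^2\le Ch^2\Big(\delta+\int_0^\infty\min(1,\delta/r)^2\,dr\Big)\le Ch^2\delta .
$$

Dyadic chaining in time gives $[Z^*(T,\xi)]_p\le C\sum_{j\ge0}2^{j/p}\omega_{T2^{-j}}(\xi)$. By Minkowski's inequality,

$$
[\|Z\|_*]_p\le Ch\sum_{j\ge0}2^{j/p-j/2}\le Ch .
$$

Finally, the inequality $\|Z\|_\infty^2\le C\|Z\|\|Z\|_V$ gives $\mathbb E\sup_t\|Z\|_\infty^4\le Cn^{-2}$. This is summable in $n$, so $S<\infty$ almost surely. By Fernique's theorem [10], the almost surely finite supremum of a countable centred Gaussian family has a finite Gaussian moment. This applies to $S$. ∎

## 5. Bounds and consistency for the scheme

Fix a sufficiently large $C_0=C_0(L,T)$ and put $\mathcal R=C_0(1+\|u_0\|_\infty+S)$. By (A3) and Lemma 8,

$$
\mathbb P(\mathcal R>R)\le C\mathrm e^{-cR^2}.\tag{11}
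$$

In particular, $\mathrm e^{L\mathcal R}$ has all moments.

**Lemma 9.** System (2) has a unique strong solution on $[0,T]$ with $X^n$ taking values in $\mathcal K$. It satisfies

$$
|U^n|\le\mathcal R,\qquad \sup_{n,t}\big[\,|U^n(t)|_1+|X^n(t)|_1\big]_p<\infty .
$$

*Proof.* Extend the coefficients by projecting $x$ onto $\mathcal K$. They are then locally Lipschitz, so there is a unique local solution. While $X^n_{i,k}<0$, its noise vanishes and its drift is nonnegative. Hence it cannot become negative. Likewise it cannot exceed 1.

The function $v=U^n-Y^n$ satisfies $v'=A_nv+f(U^n,X^n)$. Suppose that $v_k=\|v\|_\infty>1+S$ at some time. Then $(A_nv)_k\le0$ and $0<U^n_k\le2v_k$, so

$$
v_k'\le L+LU^n_k\le3Lv_k .
$$

The case of a negative extremum is symmetric. Hence $\|v(t)\|_\infty\le\mathrm e^{3LT}(1+S+\|u_0\|_\infty)$. This proves global existence and $|U^n|\le\mathcal R$.

We have $|P^n_tw|_1\le\min(|w|_1,\,t^{-1/2}\|w\|)$. The mild formula therefore gives

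$$
|U^n(t)|_1\le C\|u_0\|_V+C\mathrm e^{L\mathcal R}+|Y^n(t)|_1 .\tag{12}
$$

It follows that every moment of $\Xi_n=\mathrm e^{L\mathcal R}(1+\sup_t|U^n(t)|_1)$ is bounded uniformly in $n$.

Put $G_i=B_i(U^n,X^n)$ and $\tilde G_i=B_i(\iota U^n,\iota X^n)$. By (A2) and (9),

$$
\|G_i-\tilde G_i\|_{HS}\le Ch(|U^n|_1+|X^n|_1).\tag{13}
$$

Apply the bound $|\cdot|_1\le2n\|\cdot\|$ to the contribution of $G_i-\tilde G_i$, and the bound $|Qw|_1\le C\|w'\|$ to that of $\tilde G_i$. With $\mathcal X=1+|X^n|_1^2$, this gives

$$
\sum_j|QG_iQ\varphi_j|_1^2\le C(\mathcal X+\Xi_n^2).
$$

If $\nabla_k$ denotes the difference between nodes $k$ and $k-1$, then (A1) gives

$$
\nabla_kX^n_i\cdot\nabla_kf_i(U^n,X^n_i)\le L|\nabla_kX^n_i|^2+L\mathrm e^{L\mathcal R}|\nabla_kU^n|\,|\nabla_kX^n_i| .
$$

By Itô's formula, $\mathcal X$ thus has drift at most $C(\mathcal X+\Xi_n^2)$, and its quadratic variation grows at rate at most $C\mathcal X(\mathcal X+\Xi_n^2)$. For fixed $n$, both $\mathcal X$ and the noise coefficients are bounded, so the local martingales involved are martingales. Itô's formula for $\mathcal X^{p/2}$ and Young's inequality give

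$$
\mathbb E\mathcal X(t)^{p/2}\le\mathbb E\mathcal X(0)^{p/2}+C\,\mathbb E\,\Xi_n^p+C\int_0^t\mathbb E\mathcal X(s)^{p/2}\,ds .
$$

Gronwall's lemma, (9) and (A3) finish the proof. ∎

**Lemma 10.** $[\Delta(\iota U^n,\iota X^n)]_p\le Ch$.

*Proof.* Put $F=f(\iota U^n,\iota X^n)$ and $F_i=f_i(\iota U^n,\iota X^n_i)$. The reaction terms in (2) are $JF$ and $JF_i$. The defects are therefore

$$
\begin{aligned}
\rho(t)&=D_tu_0+\int_0^t\big(D_{t-s}F(s)+\iota P^n_{t-s}(J-Q)F(s)\big)\,ds+\iota Y^n(t)-Y(t),\\
\zeta_i(t)&=(\iota Q-1)x_{0,i}+\int_0^t(\iota J-1)F_i\,ds+\int_0^t(\iota QG_iQ-\tilde G_i)\,dW_i .
\end{aligned}
$$

By the chain rule,

$$
\|\partial_\xi F\|+\|\partial_\xi F_i\|\le C\mathrm e^{L\mathcal R}(|U^n|_1+|X^n|_1).
$$

By Lemma 9 and (11), the right side has moments bounded uniformly in $n$ and $t$. Lemma 7, (5) and (9) give

$$
\|\rho\|_*\le Ch\|u_0\|_V+Ch\int_0^T\|\partial_\xi F\|\,ds+\|\iota Y^n-Y\|_* .
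$$

Together with Lemma 8, this proves the bound for $\rho$.

The first two terms of $\zeta_i$ are bounded using (9). For the third, (10), (13) and (A2) give

$$
\|\iota QG_iQ-\tilde G_i\|_{HS}\le Ch(\mathcal R+|U^n|_1+|X^n|_1),
$$

and (6) applies. ∎

## 6. Proofs of Theorems 1 and 2

Localizing an error estimate and then using tail bounds is a standard device; see [11, 12]. It gives the full order here because of the small exponent in Proposition 6.

*Proof of Theorem 1.* Proposition 6, Lemmas 9 and 10, and (11) show that $(\iota U^n,\iota X^n)$ is Cauchy in probability in $\mathcal S^{1+d}$. Its limit $(U,X)$ is adapted, $|U|\le\mathcal R$, and $X$ is $\mathcal K$-valued.

The drifts are Lipschitz on $\{|u|\le\mathcal R\}$, the $B_i$ are Lipschitz, and the defects tend to zero. So the limit solves (1). Uniqueness follows from Proposition 6 with zero defects. The same proposition gives, for every $p$ and every $R>0$,

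$$
[\mathcal E_n\mathbf 1_{\{\mathcal R\le R\}}]_p\le Cn^{-1}\mathrm e^{LR+C\Gamma(R)}.\tag{14}
$$

(a) Split according to the events $\{k-1<\mathcal R\le k\}$ and apply Hölder's inequality:

$$
[\mathcal E_n]_p\le\sum_{k\ge1}[\mathcal E_n\mathbf 1_{\{\mathcal R\le k\}}]_{2p}\,\mathbb P(\mathcal R>k-1)^{1/(2p)}
\le\frac Cn\sum_{k\ge1}\mathrm e^{Lk+C\Gamma(k)-c(k-1)^2}.\tag{15}
$$

The series converges when $\Gamma(k)=o(k^2)$.

(b), (c) Since $\mathcal E_n\le2\mathcal R+\sqrt d$, estimates (11) and (14) give

$$
[\mathcal E_n]_p\le Cn^{-1}\mathrm e^{LR+C\Gamma(R)}+C\mathrm e^{-cR^2}.
$$

In (b), take $R=c_1(\log n)^{1/q}$. In (c), use $\Gamma(R)\le L^2\mathrm e^{2LR}$ and take $R=c_1\log\log n$. For small $c_1$ the first term is $O(n^{-1/2})$, and the stated bounds follow.

For the pathwise claim, choose $p>1/\varepsilon$. By (14), $\sum_n(n^{1-\varepsilon}\mathcal E_n)^p$ is integrable on each event $\{\mathcal R\le R\}$. It is therefore almost surely finite. ∎

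*Proof of Theorem 2.* We compare (3) with (2). For $s\in[t_m,t_{m+1})$ write $\underline s=t_m$. Then

$$
\hat U(t)=P^n_tQu_0+\int_0^tP^n_{t-s}f\big(\hat U(\underline s),\hat X(\underline s)\big)\,ds+Y^n(t).
$$

Linear growth of $f$ and Gronwall's lemma give $|\hat U|\le\mathcal R$. Hence (12) also holds for $\hat U$. Using $\|(P^n_r-1)v\|\le r^{1/2}|v|_1$ in (3), we obtain

$$
\big[\|\hat U(s)-\hat U(\underline s)\|+\|\hat X(s)-\hat X(\underline s)\|\big]_p\le C\tau^{1/2}.
$$

By (5), (6) and Hölder's inequality, freezing the coefficients at $\underline s$ contributes $O(\tau^{1/2})$ to the $L^p$-norm of the defect with respect to (2).

The remaining part of the defect is the sum over time steps of the corrections made by $\Pi$. Fix a step, a gate $i$ and a node. Let $(u,x)$ be the values of $(\hat U,\hat X_i)$ there at time $t_m$, and let $Z(t)$ be the argument of $\Pi$. By (A1),

$$
-L\mathrm e^{L\mathcal R}x\le f_i(u,x)\le L\mathrm e^{L\mathcal R}(1-x).
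$$

By (A2), the noise increment equals $\sigma\beta(t-t_m)$, where $\beta$ is a standard Brownian motion and $0\le\sigma\le L\min(x,1-x)$. Put

$$
\gamma=L\tau\mathrm e^{L\mathcal R}+L\sup_{r\le\tau}|\beta(r)| .
$$

Then $Z\ge x(1-\gamma)$ and $1-Z\ge(1-x)(1-\gamma)$ throughout the step. Consequently

$$
\sup_t|\Pi Z-Z|\le(\gamma-1)_+\le\gamma^3,\qquad [\gamma^3]_p\le C\tau^{3/2}.
$$

There are $T/\tau$ steps. By Minkowski's inequality, their total contribution to the defect is $O(\tau^{1/2})$.

The discrete case of Proposition 6 and the summation (15) now give

$$
\big[\|(U^n-\hat U,X^n-\hat X)\|_*\big]_p\le C\tau^{1/2}.
$$

The map $\iota$ is a contraction for $\|\cdot\|_*$, so Theorem 1(a) completes the proof. ∎

## 7. Proof of Theorem 3

We couple two noises that carry the same information, in the spirit of [13].

Since $\partial_yb\not\equiv0$, there is $j$ such that $g=B^*\varphi_j\in V$ is not constant. We have

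$$
n\|(1-Q)g\|\to\|g'\|/\sqrt{12}>0 .\tag{16}
$$

For smooth $g$ this follows from Taylor's formula. It extends to $V$ by density and (9).

The operator $2Q-1$ is orthogonal, so $\bar W=(2Q-1)W$ is a cylindrical Wiener process, and $Q\bar W=QW$. Let $(\bar U,\bar X)$ solve (1) with $\bar W$ in place of $W$. By its construction in Section 6, the solution is a measurable function of the data and the noises. Hence $((U,X),Z_n)$ and $((\bar U,\bar X),Z_n)$ have the same law.

Test both voltage equations with $\varphi_j$ and subtract:

$$
2\langle(1-Q)g,W(T)\rangle
=\langle U(T)-\bar U(T),\varphi_j\rangle+\int_0^T\big\langle\lambda_j(U-\bar U)-f(U,X)+f(\bar U,\bar X),\varphi_j\big\rangle\,dt .
$$

Choose $R$, independent of $n$, with $\mathbb P(\sup|U|>R)\le\frac18$. With probability at least $\frac34$, both voltages are bounded by $R$. On that event the right side has absolute value at most $C_R\sup_t\|(U-\bar U,X-\bar X)\|$.

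The left side is centred Gaussian with variance $4T\|(1-Q)g\|^2$. Its absolute value exceeds $\sqrt T\|(1-Q)g\|$ with probability greater than $\frac12$. By (16), there is $c>0$ such that for large $n$

$$
\mathbb P\Big(\sup_t\|(U-\bar U,X-\bar X)\|\ge2c/n\Big)\ge\tfrac14 .
$$

On this event, at least one of the two solutions is at distance at least $c/n$ from $Z_n$. The equality in law finishes the proof. ∎

## 8. Proof of Theorem 4

Slow convergence caused by rare events is known for ordinary SDEs [14]. Here it must be produced by a conductance-based model. We arrange that, as the voltage relaxes from a large value, the gates run many times around an unstable cycle.

### The model

Take $d=4$, $B=B_i=0$ and $\nu=1/100$. Choose the following functions.

- $\Theta$ is smooth, nondecreasing, and constant on $(-\infty,0]$. For $u\ge1$ it equals $u^q$ if $q<\infty$, and $\mathrm e^u$ if $q=\infty$. Put $\omega(u)=u\Theta'(u)\ge0$.
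- $\mathsf H:\mathbb R^2\to[\frac12,5]$ is smooth. It satisfies $\mathsf H(z,x)=1$ for $x\le\frac13$, and $\mathsf H(z,x)=z$ for $x\ge\frac23$ and $\frac34\le z\le4$.
- $z_\circ$ is smooth and 4-periodic. It equals 1 on $[0,1]$, increases on $[1,2]$, equals 2 on $[2,3]$, and decreases on $[3,4]$.
- $v$ is the smooth 4-periodic function equal to $z_\circ'/z_\circ$ on $[0,2]$ and to $z_\circ'$ on $[2,4]$.
- $\chi_1=\frac12+\delta(z_\circ+v/\nu)$, where $\delta\in(0,\frac1{10})$ is so small that $0\le\chi_1\le1$.
- $\chi_2$ is smooth, 4-periodic and $[0,1]$-valued. It equals 1 on $[\frac12,2]$ and 0 on $[\frac52,4]$.
- $\eta\in C^1(\mathbb R)$ vanishes on $(-\infty,0]$. It equals $n^{-3}$ on $[n^{-2}/64,\,n^{-2}/12]$ for each $n=4^m$, $m\ge1$.

Such an $\eta$ exists. The gap below the $m$-th interval has length $16^{-m}/96$, so it can be bridged with slope $O(4^{-m})$.

Put $z(x)=(x_1-\frac12)/\delta$ and $\epsilon(x)=\eta\big(1-(2x_3-1)^2-(2x_4-1)^2\big)$. Define

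$$
f=-\frac{u}{\mathsf H(z(x)+\epsilon(x),\,x_2)},\qquad f_3=f_4=0,
$$
$$
f_1=\nu\,\omega(u)\big(\chi_1(-\Theta(u))-x_1\big),\qquad f_2=8\,\omega(u)\big(\chi_2(-\Theta(u))-x_2\big).
$$

Let $u_0$ be a standard normal variable, constant in space, and let

$$
x_0(\xi)=\Big(\tfrac12+\delta,\ \tfrac12,\ \tfrac{1+\cos\xi}2,\ \tfrac{1+\sin\xi}2\Big).
$$

The function $f$ is linear in $u$, with $\partial_uf\le-\frac15$. Each $f_i$ has the form $\alpha_i(u)(1-x_i)-\beta_i(u)x_i$ with nonnegative rates. The rates and their derivatives grow at most exponentially. So (A1)–(A3) and the assumptions of [1] hold.

For $i=1,2$ we have $|\partial_uf_i|\le C(|\omega'|+\omega\Theta')$ and $-\partial_xf_i\ge\nu\omega$. If $q<\infty$, this gives $\kappa(R)=O(R^{q-1})$. Since $\Lambda(R)=O(R)$, we get $\Gamma(R)=O(R^q)$.

### Reduction to an ODE

The gates $X_3,X_4$ do not move, so $\epsilon=0$ for the exact solution.

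The average of $(\cos\xi,\sin\xi)$ over an interval of length $l\le1$ has modulus $\sin(l/2)/(l/2)$. One minus the square of this modulus lies in $[l^2/16,\,l^2/12]$. The cells have length $h$ or $h/2$. So for $n=4^m$, the scheme has $\epsilon=n^{-3}$ at every node.

By uniqueness, $(U,X_1,X_2)$ and $(U^n,X_1^n,X_2^n)$ are constant in space. They solve the same ODE with the same initial value, with parameter $\epsilon=0$ and $\epsilon=n^{-3}$ respectively. We treat both cases together and drop the superscript.

### The instability

Assume that

$$
u_0\ge\mathrm e^{2T},\qquad \Theta(u_0)\in[4j-\tfrac12,\,4j]\ \text{ for some }j\in\mathbb N.\tag{17}
$$

Since $U'=-U/\mathsf H$, we have $1\le U(t)\le u_0\mathrm e^{-t/5}$ on $[0,T]$. Use $s=-\Theta(U(t))$ as a new time variable. It starts in $[0,\frac12]$ modulo 4, and $ds/dt=\omega(U)/\mathsf H>0$. The gate equations become

$$
\frac{dX_2}{ds}=8\mathsf H\,(\chi_2-X_2),\qquad \frac{dz}{ds}=\mathsf H\,\big(v-\nu(z-z_\circ)\big).
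$$

We have $8\mathsf H\ge4$ and $\mathrm e^{-2}<\frac13$. The first equation therefore forces $X_2\ge\frac23$ on $[1,2]$ and $X_2\le\frac13$ on $[3,4]$, modulo 4. Outside these intervals, $v=z_\circ'=0$.

Let $y=z-z_\circ$, which is initially zero, and let $w=y+\epsilon$. Let $a\ge0$ equal $z_\circ'/z_\circ$ on $[1,2]$ modulo 4, and zero elsewhere. As long as $-\frac14\le w\le2$, we have $\mathsf H=z_\circ+w$ on $[1,2]$ and $\mathsf H=1$ on $[3,4]$. Hence

$$
\frac{dy}{ds}=a\,(y+\epsilon)-\nu\mathsf H\,y .
$$

If $\epsilon=0$, then $y\equiv0$. So the exact solution has $z\in[1,2]$ at all times.

If $\epsilon=n^{-3}$, then $y\ge0$ and $dw/ds\ge(a-5\nu)w$ until $w$ reaches 2. Over each period, $w$ is multiplied by at least $2\mathrm e^{-20\nu}>\frac32$. So $w$ reaches 2 before $s$ has increased by $C_1\log n$, where $C_1$ is an absolute constant. At that moment the numerical solution has $z\ge3-\epsilon\ge\frac52$. Therefore $|X_1-X_1^n|\ge\delta/2$, provided this moment occurs before time $T$.

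### The probability

For large $u_0$, the increase of $s$ during $[0,T]$ is at least

$$
\Theta(u_0)-\Theta(u_0\mathrm e^{-T/5})\ge c\,\Theta(u_0).
$$

So the error reaches $\delta/2$ whenever (17) holds with $j=\lceil C_2\log n\rceil$, where $C_2$ is a sufficiently large constant.

Let $R=\Theta^{-1}(4j)$. For large $n$, condition (17) describes an interval with right endpoint $R$. By convexity of $\Theta$ on $[1,\infty)$, its length is at least $1/(2\Theta'(R))$. For large $n$, its Gaussian measure is therefore at least

$$
\frac{\mathrm e^{-R^2/2}}{2\sqrt{2\pi}\,\Theta'(R)}\ge\mathrm e^{-R^2}.
$$

Finally, $R^2\le C\ell_q(n)$. ∎
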